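\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{question*}{Question}
\newtheorem*{fact*}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title{Logarithmic bounds on the classical limit for rough forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the passage from quantum to classical mechanics when the force is not Lipschitz. For forces of bounded variation, convergence has been known since 2011, by compactness arguments which give no rate. We prove a rate in Hilbert--Schmidt norm. It is a negative power of $|\log\hbar|$, and we show that no bound better than such a power holds in this class. For Sobolev forces the classical approximation is valid up to times $o(|\log\hbar|)$. We also propagate a logarithmic modulus of regularity, globally in time and uniformly in $\hbar$, for the Hartree equation with Coulomb interaction and point nuclei.
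\end{abstract}

\section{Introduction}

Consider particles in $\R^d$ subject to a force $F=-\nabla V(t,x)$. In quantum mechanics their state is an operator $\gamma$ on $L^2(\R^d)$, and in classical mechanics it is a function $f$ of $z=(x,v)$. With $p=-i\hbar\nabla$, the two evolutions are
\begin{align}
&i\hbar\,\partial_t\gamma=[H,\gamma],\qquad H=\tfrac12|p|^2+V, \label{eq:vN}\\
&\partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=0. \label{eq:L}
\end{align}
One expects the Wigner function $W$ of $\gamma$ to approach $f$ as $\hbar\to0$.

The potentials of molecular dynamics are not $C^{1,1}$, since they have Coulomb singularities and kinks where electronic energy levels cross. Ambrosio, Figalli, Friesecke, Giannoulis and Paul~\cite{AFFGP} justified the limit for forces of bounded variation plus Coulomb repulsion, and Figalli, Ligab\`o and Paul~\cite{FLP} treated mixed states. Both proofs extract a weak limit and identify it by a uniqueness theorem. This leaves the following problem.

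\begin{question*}
Suppose that $F$ has bounded variation, or belongs to a Sobolev space. How large is $W(t)-f(t)$ at a given $\hbar$, and for how long does it stay small?
\end{question*}

We know of no earlier bound in either class. The general quantitative results need a Lipschitz force~\cite{GP}, or a log-Lipschitz one in mean-field problems~\cite{IL}.

Our main result (Theorem~\ref{thm:main}) states, for bounded states and well prepared data, that
\[
\|W(t)-f(t)\|_{L^2}^2\le C\,\frac{1+t}{|\log\hbar|^{\alpha}},
\]
where $\alpha=1/2$ if $F\in BV$ and $\alpha=1$ if $F\in W^{1,q}$ with $q>1$. An example (Proposition~\ref{prop:sharp}) shows that for time-dependent $BV$ forces the left side can be as large as $c|\log\hbar|^{-10}$. So the error is indeed logarithmic. We do not determine the best exponent.

A second result (Theorem~\ref{thm:hartree}) concerns the Hartree equation, in which the force is generated by $\gamma$ itself. For Coulomb interactions and states with finite energy and second moment, Slater determinants included, we propagate a logarithmic modulus of continuity of $W$ for all times, uniformly in $\hbar$. Attractive point nuclei are allowed.

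Both proofs average a quadratic quantity over about $|\log\hbar|$ dyadic scales of phase space. These scales are all classical, and only a small fraction of them can carry a substantial flux. The Sobolev case uses L\'eger's differentiation of a logarithmic functional~\cite{Leger} and the commutator theorem of Seeger, Smart and Street~\cite{SSS}. The $BV$ case uses Bouchut's device of resolving positions more finely than velocities~\cite{Bouchut}. Section~\ref{sec:discussion} compares our results with the literature.

\section{Statement of main result}

Put $h=2\pi\hbar$, and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^{2d})$. A self-adjoint Hilbert--Schmidt operator $\gamma$ has the Wigner function
\[
W(x,v)=\int\gamma\big(x+\tfrac y2,x-\tfrac y2\big)\,e^{-iv\cdot y/\hbar}\,dy,\qquad \|W\|^2=h^d\Tr\gamma^2 .
\]
Regularity on phase space is measured by the modulus
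\[
\omega_u(r)=\sup_{|z|\le r}\|u(\cdot+z)-u\| .
\]

\begin{definition}
Let $\Omega\subset\R^d$ be open and $V\in L^1(0,T;H^1_{\rm loc}(\Omega))$. We say that $\gamma$ solves~\eqref{eq:vN} in $\Omega$ if the operators $\gamma(t)$ are self-adjoint, Hilbert--Schmidt and unitarily equivalent, and if for each $\varphi\in C_c^\infty(\Omega)$ the function $\langle\varphi,\gamma(t)\varphi\rangle$ is absolutely continuous, with
\begin{equation}\label{eq:weak}
\frac d{dt}\langle\varphi,\gamma\varphi\rangle=\frac2\hbar\im\langle H\varphi,\gamma\varphi\rangle .
\end{equation}
\end{definition}

The bracket is antilinear in its first argument. If $V$ does not depend on time, every self-adjoint realization of $H$ produces such solutions, whatever $V$ does outside $\Omega$. Solutions of~\eqref{eq:L} are distributional and weakly continuous in time.

\begin{theorem}\label{thm:main}
Let $\Omega$ be bounded and open, let $K\subset\Omega\times\R^d$ be compact, and let $V\in L^1(0,T;W^{1,\infty}(\Omega))$. Let $\gamma$ solve~\eqref{eq:vN} in $\Omega$, with operator norm at most $1$. Let $f$ solve~\eqref{eq:L}, with $|f|\le1$ and support in $K$. Set
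\[
E(t)=\|W(t)-f(t)\|^2,\qquad E_0=E(0)+\omega_{f(0)}(\hbar^{1/25})^2 .
\]
There are $C,\hbar_0>0$, depending only on $\Omega$, $K$ and, in \emph{b)}, on $q$, such that the following holds for $\hbar\le\hbar_0$ and $t\le T$.
\begin{enumerate}[label={\alph*)}]
\item If $F\in L^1(0,T;BV(\Omega))$, then
\[
E(t)\le CE_0+\frac{C}{|\log\hbar|^{1/2}}\Big(1+t+\int_0^t\big(\|F\|_{L^\infty(\Omega)}+|DF|(\Omega)\big)\,ds\Big).
\]
\item If $F\in L^1(0,T;W^{1,q}(\Omega))$ with $1<q<\infty$, then
\[
E(t)\le CE_0+\frac{C}{|\log\hbar|}\Big(1+t+\int_0^t\big(\|F\|_{L^\infty(\Omega)}+\|\nabla F\|_{L^q(\Omega)}\big)\,ds\Big).
\]
\end{enumerate}
In particular:
\begin{enumerate}[label={\alph*)},resume]
\item If $V$ does not depend on time, $f$ stays supported in $K$ and $E_0\to0$, then $E(t)\to0$ for $t=o(|\log\hbar|^{1/2})$ in case \emph{a)}, and for $t=o(|\log\hbar|)$ in case \emph{b)}.
\end{enumerate}
\end{theorem}

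Now let $d=3$. Fix points $a_j\in\R^3$, charges $Z_j\in\R$ (finitely many, possibly none) and a coupling $\kappa\in\R$. The Hartree equation is~\eqref{eq:vN} with
\begin{equation}\label{eq:hartree}
V=U+\Phi,\qquad U=-\sum_j\frac{Z_j}{|x-a_j|},\qquad \Phi=\frac{\kappa}{|x|}*\varrho,
\end{equation}
where $\varrho(x)=h^3\gamma(x,x)$.

\begin{theorem}\label{thm:hartree}
Let $0<\hbar\le1$ and let $\gamma$ solve the Hartree equation in $\R^3\setminus\{a_j\}$. Assume that
\begin{equation}\label{eq:moments}
0\le\gamma(t)\le1,\qquad h^3\Tr\big((1+|x|^2+|p|^2)\gamma(t)\big)\le M\qquad(0\le t\le T).
\end{equation}
There is a constant $C$, depending only on $M$, $T$, $U$ and $\kappa$, such that for $0<r\le1/2$ and $t\le T$
\[
\omega_{W(t)}(r)^2\le C\,\omega_{W(0)}(r^{1/50})^2+C\,|\log r|^{-1/10}.
\]
\end{theorem}

\begin{remark}
For the usual global solution in the energy space, it is enough to assume~\eqref{eq:moments} at $t=0$. Indeed, by the Lieb--Thirring inequality~\cite{LT} both potential energies are bounded by a constant times the square root of the kinetic energy. Conservation of energy then bounds the kinetic energy uniformly in $t$ and $\hbar$, and the moment in $x$ grows at most quadratically.
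\end{remark}

\section{Proofs}

We first set up the average over scales. Fix a smooth radial probability density $k^0$ supported in the unit ball of $\R^d$, and parameters $N\ge1$, $\lambda\ge1$. Put $\delta=e^{-N}$ and
\[
k_\eps(y,\eta)=\frac{1}{\eps^d(\lambda\eps)^d}\,k^0\Big(\frac y\eps\Big)\,k^0\Big(\frac\eta{\lambda\eps}\Big),\qquad u_\eps=k_\eps*u .
\]
Let $\mu$ be the probability measure $d\eps/(N\eps)$ on $[\delta^2,\delta]$, and define
\[
\cK=\int k_\eps*k_\eps\,d\mu,\qquad Pu=\cK*u,\qquad \cD(u)=\|u\|^2-(u,Pu).
\]
Thus $(u,Pu')=\int(u_\eps,u'_\eps)\,d\mu$.

\begin{lemma}\label{lem:D}
We have $0\le P\le1$ and $|\zeta|\,\hat\cK(\zeta)\le C\delta^{-2}$. Moreover
\[
c\,\omega_u(\delta^2)^2\le\cD(u)\le\tfrac12\,\omega_u(3\lambda\delta)^2 .
\]
The constants depend only on $d$.
\end{lemma}

\begin{proof}
The symbol of $P$ is $\int\hat k_\eps^{\,2}\,d\mu$, and $\hat k_\eps$ is real. Since $\lambda\ge1$,
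\[
|\zeta|\,\hat k_\eps(\zeta)^2\le C/\eps,\qquad 1-\hat k_\eps(\zeta)^2\ge c\min(1,\eps^2|\zeta|^2).
\]
This gives the first two claims and, by Plancherel's theorem, the lower bound on $\cD$. The kernel $\cK$ is an even probability density supported in $|z|\le3\lambda\delta$. So the upper bound follows from $\cD(u)=\frac12\int\cK(z)\|u(\cdot+z)-u\|^2\,dz$.
\end{proof}

Next we turn $\gamma$ into a bounded function which almost solves~\eqref{eq:L}. We test it on wave packets that are much narrower than $\sqrt\hbar$. Fix a real radial $g\in C_c^\infty(\R^d)$, supported in the unit ball and of $L^2$ norm one. Put $\sigma=\hbar^{4/5}$ and
\[
\varphi_z(y)=\sigma^{-d/2}g\Big(\frac{y-x}\sigma\Big)e^{iv\cdot(y-x)/\hbar},\qquad m(t,z)=\langle\varphi_z,\gamma(t)\varphi_z\rangle .
\]
When $\gamma$ has norm at most $1$, so does $m$ in $L^\infty$. We recall in the appendix that $m=W*w$, where
\begin{equation}\label{eq:w}
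|\hat w|\le1,\qquad |1-\hat w(\zeta)|\le C\hbar^{1/5}|\zeta| .
\end{equation}
Together with Lemma~\ref{lem:D} this gives, for all $u\in L^2$,
\begin{equation}\label{eq:mW}
|(m-W,Pu)|\le C\hbar^{1/5}\delta^{-2}\,\|W\|\,\|u\| .
\end{equation}
From now on $b=(v,F)$, so that $\Div_zb=0$.

\begin{lemma}\label{lem:husimi}
Let $\gamma$ solve~\eqref{eq:vN} in $\Omega$, with norm at most $1$. Let $\Omega_\sigma$ be the set of points of $\Omega$ at distance more than $\sigma$ from its boundary. On $\Omega_\sigma\times\R^d$ the function $u=m$ satisfies
\begin{equation}\label{eq:approx}
\partial_tu+b\cdot\nabla u=\Div_xJ+S,
\end{equation}
with $|J|\le C\hbar^{1/5}$ and $|S(t,x,v)|\le\bar S(t,x)$. For every measurable $A\subset\Omega_\sigma$,
\[
\|\bar S(t)\|_{L^2(A)}\le C\hbar^{1/5}\sup_{0<|y|\le\sigma}|y|^{-1/2}\,\|F(t,\cdot+y)-F(t)\|_{L^2(A)} .
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:weak} to $\varphi=\varphi_z$. This function depends on $x$ and $y$ only through $y-x$, and $\langle\partial_{x_i}\varphi,\gamma\,\partial_{x_i}\varphi\rangle$ is real. Hence the kinetic energy contributes
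\[
-\hbar\im\langle\Delta_x\varphi,\gamma\varphi\rangle=-\hbar\Div_x\im\langle\nabla_x\varphi,\gamma\varphi\rangle .
\]
We have $\nabla_x\varphi=-\frac{iv}\hbar\varphi-\frac1\sigma\tilde\varphi$, where $\tilde\varphi$ is defined like $\varphi$ with $\nabla g$ in place of $g$. So this contribution equals $-v\cdot\nabla_xm+\Div_xJ$, with
\[
J=\frac\hbar\sigma\im\langle\tilde\varphi,\gamma\varphi\rangle,\qquad |J|\le C\hbar^{1/5}.
\]

For the potential, write $V(y)=V(x)-F(x)\cdot(y-x)+R_x(y)$. The constant contributes nothing, because $m$ is real. From $\nabla_v\varphi=\frac i\hbar(y-x)\varphi$ we get
\[
\nabla_vm=\frac2\hbar\im\langle(y-x)\varphi,\gamma\varphi\rangle ,
\]
so the linear term contributes $-F\cdot\nabla_vm$. What remains is $S=\frac2\hbar\im\langle R_x\varphi,\gamma\varphi\rangle$, which is bounded by
\[
\bar S(x)=\frac C\hbar\Big(\sigma^{-d}\int_{|y|\le\sigma}|R_x(x+y)|^2\,dy\Big)^{1/2}.
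\]
Finally $R_x(x+y)=-\int_0^1y\cdot\big(F(x+sy)-F(x)\big)\,ds$. The bound on $\bar S$ follows from Minkowski's inequality and $\sigma^{3/2}/\hbar=\hbar^{1/5}$.
\end{proof}

The next two lemmas say that $(u,Pu')$ is almost conserved for solutions of~\eqref{eq:approx}. The first is designed for forces of bounded variation.

\begin{lemma}\label{lem:BV}
Let $\chi\in C_c^1(\R^{2d})$ have values in $[0,1]$ and support $\Sigma$. Let $\Sigma'$ be an open set containing the closed $3\lambda\delta$-neighbourhood of $\Sigma$. Suppose that $F$ is integrable on $(0,T)\times\Sigma'$ and that
\[
\int_\Sigma|F(t,x-y)-F(t,x)|\,dz\le B(t)\,|y|\qquad\text{for }|y|\le\delta .
\]
Let $u,u'$ be bounded by $1$ and solve~\eqref{eq:approx} in $\Sigma'$, with sources $J,S$ and $J',S'$. Then for almost every $t$
\begin{multline*}
\Big|\frac d{dt}\iint\chi\,u_\eps u'_\eps\,dz\,d\mu-\iint(b\cdot\nabla\chi)\,u_\eps u'_\eps\,dz\,d\mu\Big|\\
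\le C\Big(\frac\lambda N\,\|u\|_{L^2(\Sigma')}\|u'\|_{L^2(\Sigma')}+\frac B\lambda+\cE\Big),
\end{multline*}
where $C=C(d)$ and
\[
\cE=|\Sigma|\,(1+\|\nabla\chi\|_\infty)\Big(\lambda\delta+\frac{\|J\|_\infty+\|J'\|_\infty}{\delta^2}\Big)+\|S\|_{L^1(\Sigma')}+\|S'\|_{L^1(\Sigma')} .
\]
\end{lemma}

\begin{proof}
Convolving~\eqref{eq:approx} with $k_\eps$ gives, on $\Sigma$,
\[
\partial_tu_\eps+b\cdot\nabla u_\eps=\Div_x(X+J_\eps)+Y+S_\eps ,
\]
where
\begin{align*}
X(z)&=\int\eta\,k_\eps(y,\eta)\,u(x-y,v-\eta)\,dy\,d\eta,\\
Y(z)&=\int\big(F(x)-F(x-y)\big)\cdot\nabla_\eta k_\eps(y,\eta)\,u(x-y,v-\eta)\,dy\,d\eta .
\end{align*}
The mollified functions are smooth in $z$ and absolutely continuous in $t$, so the product rule applies. The difference to be estimated is therefore the $\mu$-average of
\[
\int\chi u'_\eps\,(Y+S_\eps)\,dz-\int\big(\chi\nabla_xu'_\eps+u'_\eps\nabla_x\chi\big)\cdot(X+J_\eps)\,dz ,
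\]
plus the same expression with $u$ and $u'$ exchanged.

Since $\|\nabla_\eta k_\eps\|_{L^1}\le C/(\lambda\eps)$ and $|y|\le\eps$ on the support of $k_\eps$, we have $\int_\Sigma|Y|\le CB/\lambda$. Also $|X|\le\lambda\delta$ and $|\nabla_xu'_\eps|\le C\delta^{-2}$. Hence all other terms are bounded by $C\cE$, except $\int\chi\nabla_xu'_\eps\cdot X$.

To treat this term, extend $u$ and $u'$ by zero outside $\Sigma'$. Then
\[
\nabla_xu'_\eps=\eps^{-1}\,\psi^1_\eps*u',\qquad X=\lambda\eps\,\psi^2_\eps*u .
\]
Here $\psi^1,\psi^2\in C_c^\infty$ are fixed vector-valued functions of mean zero, rescaled in the same way as $k_\eps$. For such a function,
\[
\int_0^\infty|\hat\psi(\eps\xi,\lambda\eps\eta)|^2\,\frac{d\eps}\eps\le C
\]
uniformly in $\xi$, $\eta$ and $\lambda$. The Cauchy--Schwarz inequality and Plancherel's theorem now give
\[
\iint|\nabla_xu'_\eps|\,|X|\,dz\,d\mu\le C\,\frac\lambda N\,\|u\|_{L^2(\Sigma')}\|u'\|_{L^2(\Sigma')} . \qedhere
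\]
\end{proof}

For Sobolev forces we need a special case of the main theorem of~\cite{SSS}.

\begin{fact*}[Seeger, Smart, Street]
Let $\Gamma\in C_c^\infty(\R^n)$ satisfy $|\Gamma(z)|\le A|z|^{-n}$, $|\nabla\Gamma(z)|\le A|z|^{-n-1}$ and $|\hat\Gamma|\le A$. Let $1<q<\infty$ and $1/q+1/q'=1$. Then
\begin{multline*}
\Big|\iint\Gamma(z-z')\Big(\int_0^1a\big(sz+(1-s)z'\big)\,ds\Big)u(z)f(z')\,dz\,dz'\Big|\\
\le C(n,q)\,A\,\|a\|_{L^q}\|u\|_{L^\infty}\|f\|_{L^{q'}} .
\end{multline*}
\end{fact*}

The following is a bilinear and truncated form of the computation in~\cite{Leger}.

\begin{lemma}\label{lem:Sob}
Let $\lambda=1$. Let $f$ solve~\eqref{eq:L}, with $|f|\le1$ and support in a compact set $K$. Let $\Sigma'$ be a bounded open set containing the closed $3\delta$-neighbourhood of $K$, and suppose that $b\in L^1(0,T;W^{1,q}(\Sigma'))$. If $|u|\le1$ and $u$ solves~\eqref{eq:approx} in $\Sigma'$, then
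\[
\Big|\frac d{dt}(u,Pf)\Big|\le\frac CN\,|K|^{1/q'}\|\nabla b\|_{L^q(\Sigma')}+C|\Sigma'|\,\delta^{-2}\|J\|_\infty+\|S\|_{L^1(\Sigma')} .
\]
\end{lemma}

\begin{proof}
Use $Pf$ as a test function in~\eqref{eq:approx}. The sources produce the last two terms, since $|Pf|\le1$ and $|\nabla Pf|\le C\delta^{-2}$. By~\eqref{eq:L}, the remaining term is
\[
\iint u(z)f(z')\,\big(b(z)-b(z')\big)\cdot\nabla\cK(z-z')\,dz\,dz' .
\]
Express $b(z)-b(z')$ through the mean of $\nabla b$ on the segment $[z',z]$, which lies in $\Sigma'$. Because $\Div b=0$, we may replace the resulting kernel $z_i\partial_j\cK$ by $\partial_j(z_i\cK)$. We obtain $1/N$ times a sum of the forms in the Fact, with $n=2d$ and
\[
a=1_{\Sigma'}\,\partial_ib_j,\qquad \Gamma=N\,\partial_j(z_i\cK)=\int_{\delta^2}^{\delta}\eps^{-n}\psi(z/\eps)\,\frac{d\eps}\eps .
\]
The function $\psi=\partial_j\big(z_i\,(k_1*k_1)\big)$ belongs to $C_c^\infty$ and has mean zero. So $\Gamma$ satisfies the hypotheses of the Fact with $A$ independent of $\delta$.
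\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=\hbar^{1/20}$, so that $N=|\log\hbar|/20$ and $\hbar^{1/5}\delta^{-2}=\delta^2$. Take $\lambda=\sqrt N$ in case a) and $\lambda=1$ in case b). Fix a cutoff $\chi$ equal to $1$ near $K$, and an open neighbourhood $\Sigma'$ of its support with compact closure in $\Omega\times\R^d$. For small $\hbar$ the hypotheses on neighbourhoods in the lemmas are satisfied, $3\lambda\delta\le\hbar^{1/25}$, and $f_\eps$ is supported in the interior of $\{\chi=1\}$.

Let $\beta=\|F\|_{L^\infty(\Omega)}+|DF|(\Omega)$. On the projection of $\Sigma'$ to $\Omega$ we have, for small $y$,
\[
\|F(\cdot+y)-F\|_{L^1}\le\beta|y|,\qquad \|F(\cdot+y)-F\|_{L^2}\le2\beta|y|^{1/2}.
\]
So Lemma~\ref{lem:BV} applies with $B=C\beta$. By Lemma~\ref{lem:husimi}, the sources in the equation for $m$ satisfy $|J|\le C\delta^4$ and $\|S\|_{L^1(\Sigma')}\le C\beta\delta^4$.

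Let $e(t)$ denote the second term on the right side of a), or of b). Apply Lemma~\ref{lem:BV}, respectively Lemma~\ref{lem:Sob}, to the pairs $(m,f)$ and $(f,f)$. In Lemma~\ref{lem:BV} the term with $\nabla\chi$ vanishes, because $f_\eps\nabla\chi=0$. After integration in time,
\begin{equation}\label{eq:pairs}
\Big|\,(m,Pf)\big|_0^t\,\Big|+\Big|\,(f,Pf)\big|_0^t\,\Big|\le C\,e(t).
\end{equation}
The estimate for $(f,f)$ holds for every large $N$. Letting $N\to\infty$ in it shows that $\|f(t)\|$ is constant. The norm $\|W(t)\|$ is constant by unitarity, and it is at most $E(0)^{1/2}+|K|^{1/2}$. By~\eqref{eq:mW}, we may therefore replace $m$ by $W$ in~\eqref{eq:pairs} at the cost of $C(E(0)+\delta^2)$.

It follows that the two quantities
\[
G=\|W\|^2-2(W,Pf)+(f,Pf)\qquad\text{and}\qquad\cD(f)
\]
change by at most $C(E(0)+e(t))$ between times $0$ and $t$. With $D=W-f$ we have $G=\cD(W)+(D,PD)$. Since $\cD$ is a nonnegative quadratic form,
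\[
E=(D,PD)+\cD(D)\le2G+2\cD(f),\qquad G\le2E+2\cD(f).
\]
Use the first inequality at time $t$ and the second at time $0$. This gives
\[
E(t)\le C\big(E(0)+\cD(f(0))+e(t)\big),
\]
and Lemma~\ref{lem:D} bounds $\cD(f(0))$ by $\omega_{f(0)}(\hbar^{1/25})^2$. This proves a) and b). Part c) follows because the constants do not depend on $T$.
\end{proof}

In Theorem~\ref{thm:hartree} the state is not confined to a compact set, and particles reach arbitrarily high speeds near the nuclei. We deal with this by cutting off in energy rather than in velocity.

\begin{proof}[Proof of Theorem~\ref{thm:hartree}]
Since $\|W\|^2\le M$, we may assume that $r$ is small. If $r\le\hbar^2$, then~\eqref{eq:grad} in the appendix gives $\omega_{W(t)}(r)\le Cr/\hbar\le C\sqrt r$, which is enough. So let $r>\hbar^2$, and choose
\[
\delta=r^{1/40},\qquad N=|\log\delta|,\qquad L=N^{1/10},\qquad \lambda=L^4\sqrt N .
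\]
Then $\hbar^{1/5}\le\delta^4$, $r\le\delta^2$ and $3\lambda\delta\le r^{1/50}$.

The Lieb--Thirring inequality and~\eqref{eq:moments} bound $\varrho$ in $L^1\cap L^{5/3}$. By the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities,
\begin{equation}\label{eq:Phi}
\|\nabla\Phi\|_{L^{5/2}}+\|\nabla^2\Phi\|_{L^{5/3}}+\|\nabla\Phi\|_{\dot H^{1/2}}\le C .
\end{equation}
Here the last term is controlled by $\|\varrho\|_{L^{3/2}}$. We have $0\le m\le1$, and the formulas for the marginals of $m$ in the appendix give
\begin{equation}\label{eq:mbounds}
0\le m_\eps\le1,\qquad \int(1+|z|^2)\,m_\eps\,dz\le C,\qquad \Big\|\int m_\eps\,dv\Big\|_{L^{5/3}}\le C .
\end{equation}

Let $\theta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. With $H_0=|v|^2/2+U(x)$, put
\[
\chi=\theta\Big(\frac{|x|}L\Big)\,\theta\Big(\frac{H_0}{L^2}\Big)\prod_j\Big(1-\theta\big(L^4|x-a_j|\big)\Big).
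\]
We estimate in turn the mass removed by $\chi$, the flux through $\chi$, and the error in Lemma~\ref{lem:BV}.

Since $U\in L^{5/2}+L^\infty$, the bounds~\eqref{eq:mbounds} give $\int|H_0|\,m_\eps\le C$. By Markov's and H\"older's inequalities,
\begin{equation}\label{eq:tail}
\int(1-\chi)\,m_\eps\,dz\le C/L .
\end{equation}

For the flux, note that $b\cdot\nabla H_0=-v\cdot\nabla\Phi$. Hence
\[
|b\cdot\nabla\chi|\le C|v|\,1_{|H_0|\le2L^2}\Big(\frac1L+\frac{|\nabla\Phi|}{L^2}+L^4\sum_j1_{|x-a_j|\le2L^{-4}}\Big).
\]
In polar coordinates we find, for fixed $x$,
\begin{equation}\label{eq:shell}
\int_{|H_0|\le2L^2}|v|\,dv\le CL^2\big(L^2+|U(x)|\big).
\end{equation}
Now integrate the three terms against $m_\eps^2\le\min(1,m_\eps)$.
\begin{itemize}
\item The first term gives at most $C/L$, by~\eqref{eq:mbounds}.
\item Where $|U|\le L^2$ we have $|v|\le CL$, so the second term gives at most $C/L$, by~\eqref{eq:Phi} and~\eqref{eq:mbounds}. Where $|U|>L^2$, by~\eqref{eq:shell} it gives at most
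\[
C\|\nabla\Phi\|_{L^{5/2}}\|U1_{|U|>L^2}\|_{L^{5/3}}\le CL^{-8/5}.
\]
\item By~\eqref{eq:shell}, the third term gives at most $CL^6(L^{-10}+L^{-8})\le CL^{-2}$.
\end{itemize}
Altogether
\begin{equation}\label{eq:flux}
\int|b\cdot\nabla\chi|\,m_\eps^2\,dz\le C/L .
\end{equation}

On the support $\Sigma$ of $\chi$ we have $|x|\le2L$, $|x-a_j|\ge L^{-4}$ and $|v|\le CL^2$. Let $\Sigma'$ be its neighbourhood of radius $L^{-4}/4$. This radius is much larger than $\lambda\delta$ and $\sigma$, which are exponentially small in $N$. The integral of $|\nabla^2V|$ over the projection of $\Sigma'$ is at most $C(\log L+L^{6/5})$. So Lemma~\ref{lem:BV} applies with $B=CL^8$. The quantities $|\Sigma'|$ and $\|\nabla\chi\|_\infty$ are bounded by powers of $L$. By~\eqref{eq:Phi}, so is the supremum in Lemma~\ref{lem:husimi}. Thus $\cE\le CL^C(\lambda\delta+\delta^2)\le C/N$. Finally $\|m\|^2\le M$, and
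\[
\frac\lambda N=\frac{L^8}\lambda=\frac1L=N^{-1/10}.
\]

Lemma~\ref{lem:BV} with $u=u'=m$, combined with~\eqref{eq:tail} and~\eqref{eq:flux}, now yields
\[
(m,Pm)(t)\ge(m,Pm)(0)-CN^{-1/10}.
\]
By~\eqref{eq:mW}, used twice, the same holds with $W$ in place of $m$. As $\|W\|$ is constant, this means that
\[
\cD(W(t))\le\cD(W(0))+CN^{-1/10}.
\]
The two bounds on $\cD$ in Lemma~\ref{lem:D} finish the proof.
\end{proof}

\section{Discussion and corollaries}\label{sec:discussion}

\subsection{The functional $\cD$ and the two flux estimates}
For $\lambda=1$, the quantity $N\cD(u)$ is essentially $\int\log(\delta|\zeta|)\,|\hat u(\zeta)|^2\,d\zeta$, with the logarithm truncated at $0$ and at $N$. Control of a logarithmic derivative by a Sobolev norm of the velocity goes back to Crippa and De Lellis~\cite{CDL}. The Fourier form is L\'eger's~\cite{Leger}, and Meyer and Seis~\cite{MS} treat it with square functions.

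Lemma~\ref{lem:Sob} has no analogue at $q=1$ for general divergence-free fields, as the superexponential mixers of Bou-Rabee and Cooperman~\cite{BRC} show. Lemma~\ref{lem:BV} uses the form of Newton's equations. The rough part of $b$ converts differences of position into differences of velocity, and it is damped by the factor $1/\lambda$. The opposite conversion is amplified by $\lambda$, but it has constant coefficients and can be summed over scales.

This anisotropy appears in Bouchut's uniqueness theorem~\cite{Bouchut}. Quantitative estimates for classical trajectories which exploit the same structure are due to Bohun, Bouchut and Crippa~\cite{BBC} and to Champagnat and Jabin~\cite{CJ}.

\subsection{Molecular dynamics}
Lions and Paul~\cite{LP} showed that limits of Wigner functions solve~\eqref{eq:L} under weak assumptions on $V$. Athanassoulis and Paul~\cite{AP} obtained strong convergence for certain rough potentials, under conditions on the data relative to the singularities. For the potentials of~\cite{AFFGP,FLP} we get the following.

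\begin{prop}\label{prop:BO}
Let $d=3n$ and
\[
V=V_b+\sum_{i<j}\frac{Z_iZ_j}{|x_i-x_j|},
\]
where $Z_i>0$, $V_b$ is bounded and Lipschitz, and $\nabla V_b\in BV_{\rm loc}$. Let $f_0\in BV$ satisfy $0\le f_0\le1$ and have compact support disjoint from the collision sets $\{x_i=x_j\}$. Let $\gamma(0)$ be the Toeplitz quantization of $f_0$. Then~\eqref{eq:L} has a unique bounded solution on $[0,T]$ with initial value $f_0$ and compact support away from collisions, and for small $\hbar$
\[
\sup_{t\le T}\|W(t)-f(t)\|^2\le C_T\,|\log\hbar|^{-1/2}.
\]
If $\nabla V_b\in W^{1,q}_{\rm loc}$ for some $q>1$, the exponent $1/2$ can be replaced by $1$.
\end{prop}

\begin{proof}
Mollify $V_b$. By conservation of energy, trajectories starting in the support of $f_0$ have bounded velocity and stay away from collisions, uniformly in the mollification. A weak limit of the corresponding solutions is a solution $f$ with the stated properties. It is unique because such solutions have constant $L^2$ norm, as we saw in the proof of Theorem~\ref{thm:main}.

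We have $0\le\gamma(0)\le1$, and $W(0)$ is the convolution of $f_0$ with a Gaussian of width $\sqrt\hbar$. Since $\omega_{f_0}(r)^2\le Cr$, it follows that $E_0\le C\hbar^{1/25}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Convergence in norm without a rate can also be deduced from weak convergence and the conservation of both norms. The new information is the rate and the time range. For smooth potentials, the classical approximation is known up to the Ehrenfest time, of order $|\log\hbar|$~\cite{BR}. By Theorem~\ref{thm:main}\,c), every smaller order of time is reached in mean square as soon as $\nabla^2V\in L^q$ for some $q>1$. This includes conical singularities.

\subsection{Slater determinants}
The modulus $\omega_W$ measures commutators of $\gamma$ with phase space translations (see the appendix). Benedikter, Porta and Schlein~\cite{BPS} propagate commutator bounds for projections when the interaction is smooth. For the Coulomb interaction, such bounds are a hypothesis in~\cite{PRSS}. Chong, Lafleche and Saffirio propagate Sobolev regularity of smooth mixed states, locally in time for the Coulomb interaction~\cite{CLS1} and globally for milder singularities~\cite{CLS2}.

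The regularity in Theorem~\ref{thm:hartree} is far weaker than in these works. On the other hand, it holds for all times, for projections, and in the presence of nuclei. It is enough to rule out any loss of norm in the limit.

\begin{prop}
Consider a sequence of solutions as in Theorem~\ref{thm:hartree}, with $\hbar\to0$, such that $W(0)$ converges in $L^2$. For each $t\le T$, the sequence $W(t)$ is precompact in $L^2$. If the operators $\gamma(0)$ are projections, every limit point of $W(t)$ is an indicator function.
\end{prop}

\begin{proof}
The moduli $\omega_{W(0)}(r)$ tend to zero with $r$, uniformly along the sequence. By Theorem~\ref{thm:hartree} the same is true at time $t$. Then~\eqref{eq:w} gives $\|W(t)-m(t)\|\to0$. The functions $m(t)$ take values in $[0,1]$, have bounded second moments, and satisfy $\omega_m\le\omega_W$. So they are precompact in $L^1\cap L^2$. For a projection, $\int m=h^3\Tr\gamma=\|W\|^2$. A limit point $f$ therefore satisfies $0\le f\le1$ and $\int f=\int f^2$.
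\end{proof}

We do not obtain a rate of convergence to the Vlasov--Poisson system. That would require a stability theorem for its finite energy solutions.

\subsection{The logarithm cannot be avoided}
Under the hypotheses of Theorem~\ref{thm:main}\,a), the classical solution may develop oscillations far too fine for any Wigner function to follow. We build an example from the sawtooth realization of the cat map.

\begin{prop}\label{prop:sharp}
Let $d=1$. Fix $f_0\in C_c^\infty(\R^2)$ with $0\le f_0\le1$ and $f_0=\frac12+v$ near the origin, and let $\gamma(0)$ be its Toeplitz quantization. For every small $\hbar$ there is a smooth bounded potential on $[0,1]\times\R$ such that
\[
\int_0^1\big(\|F\|_{L^\infty}+|DF|(\R)\big)\,dt\le C,\qquad \|W(1)-f(1)\|^2\ge c\,|\log\hbar|^{-10}.
\]
The constants $C,c>0$ do not depend on $\hbar$, and $f$ is supported in a fixed compact set.
\end{prop}

\begin{proof}
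Let $n$ be the smallest integer with $2^{-n}\le\hbar^2$. Let $s$ be the $1$-periodic function equal to $y$ on $[-\frac12,\frac12)$, and put
\[
I(x)=n^{-3}s(n^4x)\,1_{|x|\le5n^{-2}} .
\]
First consider the motion in which a particle receives the impulse $v\mapsto v+I(x)$ at the times $0,\frac1n,\dots,\frac{n-1}n$ and moves freely in between. We have $|I|\le n^{-3}/2$ and $|DI|(\R)\le C/n$, so the $n$ impulses together obey the required bound.

Take a point at time $1$ with $|x|\le2n^{-2}$ and $|v|\le n^{-2}$. Its backward orbit satisfies $|v|\le2n^{-2}$ and $|x|\le4n^{-2}$, so it never meets the cutoff in $I$. In the variables $Z=(n^4x,n^3v)$, one backward step acts modulo $\mathbf Z^2$ as the matrix
\[
\begin{pmatrix}1&-1\\-1&2\end{pmatrix}.
\]
The first row of its $j$-th power is $\alpha_j=(\phi_{2j-1},-\phi_{2j})$, where $\phi_j$ are the Fibonacci numbers. Hence at almost all such points
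\[
f(1,x,v)=\tfrac12+v-n^{-3}\sum_{j=1}^ns(\alpha_j\cdot Z).
\]

Let $z_*=\big(n^{-4}/(2\phi_{2n-1}),\,0\big)$, so that $|z_*|\le2^{-n}$. The square $[0,n^{-2}]^2$ is a union of period cells of $Z$. The vectors $\alpha_j$ are pairwise non-parallel, so the $n$ terms of $f(1,\cdot+z_*)-f(1)$ are orthogonal on this square. The last term has constant modulus $n^{-3}/2$. Therefore
\[
\|f(1,\cdot+z_*)-f(1)\|\ge\tfrac12\,n^{-5}.
\]

Now mollify $I$, and then replace each impulse by a smooth pulse of short duration. This does not increase the norms of the force. As the duration and then the mollification scale tend to zero, the flow converges almost everywhere, because almost every orbit avoids the jumps of $I$. So we can choose a smooth force for which the last bound holds with $\frac13$ in place of $\frac12$.

On the quantum side, $(h\Tr|p|^2\gamma)^{1/2}$ grows at rate at most $C\|F\|_{L^\infty}$, and so it stays bounded. By~\eqref{eq:grad},
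\[
\|W(1,\cdot+z_*)-W(1)\|\le C|z_*|/\hbar\le C\hbar .
\]
Thus $2\|W(1)-f(1)\|\ge\frac13n^{-5}-C\hbar$.
\end{proof}

The best exponent in Theorem~\ref{thm:main}\,a) therefore lies between $1/2$ and $10$. The example depends on time and on $\hbar$. It does not exclude a better rate for time-independent potentials.

\section{Appendix}

\subsection{Wigner functions and wave packets}
We collect the standard facts used above; see for instance~\cite{LP}. Plancherel's theorem gives $(W_\gamma,W_{\gamma'})=h^d\Tr\gamma\gamma'$. For $z=(y,\eta)$, let $\tau_z=e^{i(\eta\cdot x-y\cdot p)/\hbar}$. The Wigner function of $\tau_z\gamma\tau_z^*$ is $W(\cdot-z)$, so that
\[
\|W(\cdot+z)-W\|^2=h^d\,\big\|[\tau_z,\gamma]\big\|_{\rm HS}^2 .
\]
Differentiating in $z$ and using $\gamma^2\le\gamma$ for $0\le\gamma\le1$, we get
\begin{equation}\label{eq:grad}
\|\nabla_xW\|^2\le\frac{4h^d}{\hbar^2}\Tr|p|^2\gamma,\qquad \|\nabla_vW\|^2\le\frac{4h^d}{\hbar^2}\Tr|x|^2\gamma .
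\end{equation}

The packet $\varphi_z$ equals $\tau_z\varphi_0$ up to a phase. Hence $m=W*w$, where $h^dw$ is the Wigner function of the projection onto $\varphi_0$, which is even. Its Fourier transform is
\[
\hat w(\xi,\eta)=\langle\varphi_0,e^{-i(\xi\cdot x+\eta\cdot p)}\varphi_0\rangle .
\]
So $|\hat w|\le1$ and
\[
|1-\hat w|\le\|(\xi\cdot x+\eta\cdot p)\varphi_0\|_{L^2}\le C\Big(\sigma|\xi|+\frac\hbar\sigma|\eta|\Big),
\]
which is~\eqref{eq:w}.

Finally, let $\gamma\ge0$ be of trace class. Diagonalizing it and applying Plancherel's theorem gives
\[
\int m\,dv=\varrho*|\varphi_0|^2,\qquad \int|v|^2m\,dz=h^d\Tr|p|^2\gamma+\frac{\hbar^2}{\sigma^2}\,\|\nabla g\|_{L^2}^2\,h^d\Tr\gamma .
\]

\end{document}
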